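\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\title[Diagonal restriction via subharmonicity]{Contractivity of Rudin's diagonal restriction operator via subharmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Brevig, G\'omez-Serrano, Ortega-Cerd\`a, and Seip recently proved that restriction to the diagonal is a contraction from $H^p$ of the bidisc to $A^p$ of the disc for $2<p<\infty$, and they found all extremal functions. We give a short proof of their theorem, including the cases of equality. It combines a one-variable identity, checked on monomials, with the sub-mean value property. The same argument gives the inequality on every polydisc.
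\end{abstract}

\maketitle

\section{Introduction}
Write $m$ for arc length on the unit circle $\T$ and $\mu$ for area on the unit disc $\D$, both normalized to have mass $1$, and write $m_d$ for the product of $d$ copies of $m$. For $f$ analytic in $\D^2$ and $0<r<1$, put $f_r(z) \coloneqq f(rz)$. The norms of the Hardy space $H^p(\D^2)$ and of the Bergman space $A^p(\D)$ are given by
\[\|f\|_{H^p(\D^2)}^p \coloneqq \sup_{0<r<1}\int_{\T^2} |f_r|^p\,dm_2 \qquad\text{and}\qquad \|g\|_{A^p(\D)}^p \coloneqq \int_\D |g|^p\,d\mu.\]
The purpose of this note is to give a short proof of the following theorem about the diagonal restriction $Df(w) \coloneqq f(w,w)$.

\begin{theorem}[Brevig, G\'omez-Serrano, Ortega-Cerd\`a, and Seip~\cite{BGOS}] \label{thm:main}
Let $2<p<\infty$ and let $f$ belong to $H^p(\D^2)$. Then
\begin{equation} \label{eq:main}
\|Df\|_{A^p(\D)} \leq \|f\|_{H^p(\D^2)}.
\end{equation}
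The two sides are equal precisely when $f\equiv0$ or
\begin{equation} \label{eq:extremal}
f(z_1,z_2) = \left(\frac{a(z_1)-a(z_2)}{z_1-z_2}\right)^{2/p}
\end{equation}
for a univalent function $a$ on $\D$ whose image has finite area.
\end{theorem}

The quotient in \eqref{eq:extremal} is read as $a'$ on the diagonal. It has no zeros in $\D^2$ when $a$ is univalent, and any analytic branch of the power may be taken.

The case $p=2$ of \eqref{eq:main} goes back to Rudin~\cite[Exercise~3.4.4(e)]{Rudin}, and it implies \eqref{eq:main} for all even integers $p$. The inequality with an unspecified constant holds for $0<p<\infty$, by work of Duren and Shields~\cite{DS} and of Horowitz and Oberlin~\cite{HO}. As noted in~\cite{BGOS}, the function $z_1+z_2$ shows that the constant exceeds $1$ when $p<2$.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{BGOS}. It applies Green's formula in both variables, which expresses the defect in \eqref{eq:main} through a fourth-order differential operator. Since $|f|^p$ need not be of class $C^4$, it is replaced by $(|f|^2+\varepsilon)^{p/2}$, and the sign of the defect is found by a long calculation. The cases of equality then require a double limit and a rigidity lemma for a partial differential equation.

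Our idea is to integrate by parts in the first variable only. No regularization is needed for this, and the resulting integrand splits into two factors. Let
\[P(w,\zeta) \coloneqq \frac{1-|w|^2}{|\zeta-w|^2}\]
be the Poisson kernel.

\begin{lemma} \label{lem:identity}
Let $2<p<\infty$, and let $h$ be analytic near $\overline{\D}$. For every $\zeta$ on $\T$,
\[\int_\T |h|^p\,dm = \int_\D |h(w)|^{p-2}\left|h(w)+\frac{p}{2}(w-\zeta)h'(w)\right|^2 P(w,\zeta)\,d\mu(w).\]
\end{lemma}

To see how this gives \eqref{eq:main}, let $\partial_1$ denote the derivative with respect to $z_1$ and put
\begin{equation} \label{eq:V}
V(z_1,z_2) \coloneqq |f(z)|^{p-2}\left|f(z)+\frac{p}{2}(z_1-z_2)\,\partial_1 f(z)\right|^2.
\end{equation}
This is a product of positive powers of moduli of analytic functions, so \emph{it is subharmonic in $z_2$}. On the diagonal it equals $|Df|^p$. If $f$ is analytic near the closed bidisc, then Lemma~\ref{lem:identity} with $h=f(\cdot,\zeta)$ and the sub-mean value property give
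\begin{equation} \label{eq:oneline}
\int_{\T^2}|f|^p\,dm_2 = \int_\D\int_\T V(w,\zeta)P(w,\zeta)\,dm(\zeta)\,d\mu(w) \geq \int_\D |Df|^p\,d\mu.
\end{equation}
Up to a dilation, this is the whole proof of \eqref{eq:main}. Equality forces $V$ to be independent of $z_2$, and \eqref{eq:extremal} then follows from Hurwitz's theorem and one integration.

Lemma~\ref{lem:identity} is a variant of the Hardy--Stein identity~\cite{Stein}, and for $p=2$ it is the local Douglas formula of Richter and Sundberg~\cite[Proposition~2.2]{RS}. It comes from formula \eqref{eq:C2} below, which is \cite[Lemma~2.1(b)]{BGOS} and is also the first step in that paper. We prove this formula by checking it on monomials; see~\cite{GGR} for related power series computations. The two factors in \eqref{eq:V}, and the interchange of the variables that we use to exclude zeros, appear in the rigidity argument of \cite[Lemmas~2.4 and~2.5]{BGOS}. What is new here is the use of the subharmonicity of $V$, which takes the place of the fourth-order operator, the regularization, the positivity calculation, and the differential equation.

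\subsection*{Organization}
Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{thm:main}. In Section~\ref{sec:polydisc}, the same method is used to prove the inequality on the polydisc.

\subsection*{AI disclosure}
The proof and the text of this note were produced by an AI system.

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}} \label{sec:proof}
We first establish the one-variable identity.

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
After a rotation, we may take $\zeta=1$. In terms of the Wirtinger derivatives, set
\[Tu \coloneqq u+(w-1)\,\partial u \qquad\text{and}\qquad \overline{T}u \coloneqq u+(\overline{w}-1)\,\overline{\partial}u,\]
so that $T\overline{T}(\varphi\overline{\psi}) = T\varphi\cdot\overline{T\psi}$ when $\varphi$ and $\psi$ are analytic. We claim that
\begin{equation} \label{eq:C2}
\int_\T u\,dm = \int_\D T\overline{T}u(w)\,P(w,1)\,d\mu(w)
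\end{equation}
for every $u$ of class $C^2$ near $\overline{\D}$.

Since $P(\cdot,1)$ is integrable, both sides of \eqref{eq:C2} are continuous in the norm of $C^2(\overline{\D})$. By Weierstrass's theorem, $u$ can be approximated in this norm by polynomials in $w$ and $\overline{w}$. It is therefore enough to treat $u=w^j\overline{w}^{\,l}$, that is, to show that the polynomials
\[Tw^j = (j+1)w^j-jw^{j-1}, \qquad j=0,1,2,\ldots,\]
are orthonormal in $L^2(P(w,1)\,d\mu(w))$. From $P(\rho e^{i\theta},1)=\sum_{n\in\mathbb{Z}}\rho^{|n|}e^{in\theta}$, we get
\[\langle w^j,w^l\rangle = \int_0^1 \rho^{j+l+|j-l|}\,2\rho\,d\rho = \frac{1}{1+\max(j,l)}.\]
Thus $\langle Tw^j,w^l\rangle$ equals $0$ for $l<j$ and $1/(j+1)$ for $l=j$. As $Tw^l$ has degree $l$ and leading coefficient $l+1$, this proves orthonormality and hence \eqref{eq:C2}.

We now take $u=|h|^p$, which is of class $C^2$ because $p>2$. We may assume that $h\not\equiv0$, so that $h$ has finitely many zeros in $\overline{\D}$. Away from them, $u=H\overline{H}$ for a local branch $H$ of $h^{p/2}$, and so
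\[T\overline{T}u = |TH|^2 = |h|^{p-2}\left|h+\frac{p}{2}(w-1)h'\right|^2. \qedhere\]
\end{proof}

The next lemma collects the standard facts about subharmonic functions that we will apply to $V(w,\cdot)$.

\begin{lemma} \label{lem:sub}
Let $v=|\varphi|^\kappa|\psi|^2$, where $\kappa>0$ and $\varphi,\psi$ are analytic in $\D$. For $|w|<r<1$, let
\[\mathcal{P}_r v(w) \coloneqq \int_\T v(r\zeta)\,P(w/r,\zeta)\,dm(\zeta).\]
\begin{enumerate}
\item[(a)] If $|w|<r<s<1$, then $v(w)\leq \mathcal{P}_r v(w)\leq \mathcal{P}_s v(w)$.
\item[(b)] If there is a point $w$ in $\D$ such that $\mathcal{P}_r v(w)=v(w)$ whenever $|w|<r<1$, then $v$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $v\not\equiv0$. Then $\log v=\kappa\log|\varphi|+2\log|\psi|$ is subharmonic, and hence so is $v$. The function $\mathcal{P}_r v$ is harmonic in $r\D$ with boundary values $v$, so the maximum principle gives $v\leq\mathcal{P}_r v$ in $r\D$. In particular, $v\leq \mathcal{P}_s v$ on $r\T$, and therefore $\mathcal{P}_r v\leq\mathcal{P}_s v$ in $r\D$. This proves~(a).

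In~(b), the subharmonic function $v-\mathcal{P}_r v$ attains its maximum $0$ at $w$, so it vanishes in $r\D$. Hence $v$ is harmonic in $\D$. On a small disc where $\varphi$ has no zeros, we have $v=|\Phi|^2$ with $\Phi$ analytic, and $4|\Phi'|^2=\Delta v=0$. The harmonic function $v$ is thus constant on this disc, and so it is constant in $\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be analytic in $\D^2$, define $V$ by \eqref{eq:V}, and put
\[M_r(w) \coloneqq \int_\T V(w,r\zeta)\,P(w/r,\zeta)\,dm(\zeta), \qquad |w|<r<1.\]
Since $V(w,w)=|Df(w)|^p$, Lemma~\ref{lem:sub}~(a) with $v=V(w,\cdot)$ and $\kappa=p-2$ shows that
\begin{equation} \label{eq:monotone}
|Df(w)|^p \leq M_r(w)\leq M_s(w), \qquad |w|<r<s<1.
\end{equation}
For $h=f_r(\cdot,\zeta)$, the integrand in Lemma~\ref{lem:identity} is $V(rw,r\zeta)P(w,\zeta)$. Integrating over $\zeta$ and taking $rw$ as a new variable, we obtain
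\begin{equation} \label{eq:norm}
r^2\int_{\T^2}|f_r|^p\,dm_2 = \int_{r\D}M_r\,d\mu.
\end{equation}
By \eqref{eq:monotone} and \eqref{eq:norm}, we have $\int_{r\D}|Df|^p\,d\mu\leq\|f\|_{H^p(\D^2)}^p$ for every $r$. This proves \eqref{eq:main}.

Suppose now that equality holds in \eqref{eq:main} and that $f\not\equiv0$, so that $Df\not\equiv0$. For $r<s<1$, \eqref{eq:monotone} and \eqref{eq:norm} give
\[0\leq\int_{r\D}(M_r-|Df|^p)\,d\mu \leq \int_{s\D}(M_s-|Df|^p)\,d\mu \leq \|f\|_{H^p(\D^2)}^p-\int_{s\D}|Df|^p\,d\mu,\]
and the right-hand side tends to $0$ as $s\to1^-$. By continuity, $M_r(w)=V(w,w)$ whenever $|w|<r<1$. Lemma~\ref{lem:sub}~(b) therefore yields
\begin{equation} \label{eq:constant}
V(z_1,z_2)=|Df(z_1)|^p \qquad\text{in } \D^2.
\end{equation}

We next show that $f$ has no zeros. If $Df(w)\neq0$, then $f(w,\cdot)$ is zero-free by \eqref{eq:constant}, because $V$ contains the factor $|f|^{p-2}$. Such points $w$ are dense in $\D$, so by Hurwitz's theorem every slice $f(z_1,\cdot)$ is either zero-free or identically zero. But $f(z_2,z_1)$ also attains equality in \eqref{eq:main}, so $f(\cdot,w)$ is zero-free for the same points $w$. This rules out the second alternative.

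Consequently, $f=F^{2/p}$ for a zero-free analytic function $F$ in $\D^2$, and \eqref{eq:V} becomes
\begin{equation} \label{eq:VF}
V = \left|\partial_1\big((z_1-z_2)F\big)\right|^2.
\end{equation}
By \eqref{eq:constant}, the analytic function $\partial_1((z_1-z_2)F)$ has constant modulus in $z_2$, so it does not depend on $z_2$. Setting $z_2=z_1$, we see that it equals $a'(z_1)$, where $a$ is a primitive of $DF$. Integration in the first variable from $z_2$ to $z_1$ gives
\[(z_1-z_2)F(z_1,z_2)=a(z_1)-a(z_2),\]
which is \eqref{eq:extremal}. Since $F$ has no zeros, $a$ is univalent. Since $|a'|^2=|Df|^p$, the area of $a(\D)$ is $\pi\|Df\|_{A^p(\D)}^p<\infty$.

Conversely, let $f$ be given by \eqref{eq:extremal}, with $a$ univalent and $a(\D)$ of finite area. Then \eqref{eq:VF} gives $V(z_1,z_2)=|a'(z_1)|^2$, so $M_r=|a'|^2=|Df|^p$. By \eqref{eq:norm},
\[\int_{\T^2}|f_r|^p\,dm_2=\int_\D|a'(rw)|^2\,d\mu(w),\]
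which increases to $\|a'\|_{A^2(\D)}^2=\|Df\|_{A^p(\D)}^p<\infty$ as $r\to1^-$. Thus $f$ belongs to $H^p(\D^2)$ and attains equality in \eqref{eq:main}. The case $f\equiv0$ is trivial.
\end{proof}

\begin{remark}
For $p=2$, the first factor in \eqref{eq:V} is absent. One then takes $F=f$ and skips the discussion of zeros, and the proof gives Rudin's inequality with its extremals $(a(z_1)-a(z_2))/(z_1-z_2)$, where $a'$ is any function in $A^2(\D)$. For $p<2$, the exponent $p-2$ is negative and $V$ need not be subharmonic.
\end{remark}

\section{Extension to the polydisc} \label{sec:polydisc}
The norm of $H^p(\D^d)$ is defined by integrating $|f_r|^p$ against $m_d$. Put $\mu_1\coloneqq m$, viewed as a measure on $\overline{\D}$, and
\[d\mu_k(w)\coloneqq(k-1)(1-|w|^2)^{k-2}\,d\mu(w), \qquad k=2,3,\ldots.\]
The following inequality is part of \cite[Theorem~3.2]{BGOS}. That theorem also describes the cases of equality for $d\geq3$, which we do not revisit.

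\begin{theorem} \label{thm:polydisc}
Let $d\geq2$ and $2<p<\infty$. Every $f$ in $H^p(\D^d)$ satisfies
\[\int_\D|f(w,\ldots,w)|^p\,d\mu_d(w)\leq\|f\|_{H^p(\D^d)}^p.\]
\end{theorem}

All we need is a weighted form of Lemma~\ref{lem:identity} (compare \cite[Lemma~3.3]{BGOS}).

\begin{lemma} \label{lem:weighted}
Let $k\geq1$ and $2<p<\infty$, and let $h$ be analytic near $\overline{\D}$. For every $\zeta$ on $\T$,
\[\int_{\overline{\D}} |h|^p\,d\mu_k = \int_\D |h(w)|^{p-2}\left|h(w)+\frac{p}{2k}(w-\zeta)h'(w)\right|^2 P(w,\zeta)\,d\mu_{k+1}(w).\]
\end{lemma}

\begin{proof}
We repeat the proof of Lemma~\ref{lem:identity} with $Tu\coloneqq u+k^{-1}(w-1)\,\partial u$. What has to be checked is that the polynomials
\[Tw^j=\frac{(j+k)w^j-jw^{j-1}}{k}\]
are orthogonal in $L^2(P(w,1)\,d\mu_{k+1}(w))$, with squared norms
\[c_k(j)\coloneqq\int_{\overline{\D}}|w|^{2j}\,d\mu_k(w)=\frac{j!\,(k-1)!}{(j+k-1)!}.\]
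The expansion of the Poisson kernel now gives $\langle w^j,w^l\rangle=c_{k+1}(\max(j,l))$. Since $(j+k)c_{k+1}(j)=jc_{k+1}(j-1)$ for $j\geq1$, we find that $\langle Tw^j,w^l\rangle$ equals $0$ for $l<j$ and $c_{k+1}(j)$ for $l=j$. Hence the polynomials are orthogonal, and
\[\langle Tw^j,Tw^j\rangle=\frac{j+k}{k}\,c_{k+1}(j)=c_k(j). \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polydisc}]
If $g$ is analytic near the closed bidisc, then the argument in \eqref{eq:oneline}, with Lemma~\ref{lem:weighted} in place of Lemma~\ref{lem:identity}, shows that
\[\int_\T\int_{\overline{\D}}|g(w,\zeta)|^p\,d\mu_k(w)\,dm(\zeta)\geq\int_\D|g(w,w)|^p\,d\mu_{k+1}(w).\]
For $k=1,\ldots,d-1$, we apply this to
\[g(w,z)=f_r(\underbrace{w,\ldots,w}_{k},z,\zeta_{k+2},\ldots,\zeta_d)\]
and integrate each of $\zeta_{k+2},\ldots,\zeta_d$ over $\T$. Together, these $d-1$ inequalities give
\[\int_{\T^d}|f_r|^p\,dm_d\geq\int_\D|f(rw,\ldots,rw)|^p\,d\mu_d(w),\]
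and the theorem follows from Fatou's lemma as $r\to1^-$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGOS}
O.~F. Brevig, J.~G\'omez-Serrano, J.~Ortega-Cerd\`a, and K.~Seip, \emph{Contractivity of Rudin's diagonal restriction operator for $H^p$ of the polydisc}, arXiv:2610.16227 (2026).

\bibitem{DS}
P.~L. Duren and A.~L. Shields, \emph{Restrictions of $H^p$ functions to the diagonal of the polydisc}, Duke Math. J. \textbf{42} (1975), 751--753.

\bibitem{GGR}
S.~Ghara, R.~Gupta, and Md.~R. Reza, \emph{A local Douglas formula for higher order weighted Dirichlet-type integrals}, arXiv:2207.02525 (2022).

\bibitem{HO}
C.~Horowitz and D.~M. Oberlin, \emph{Restriction of $H^p$ functions to the diagonal of $U^n$}, Indiana Univ. Math. J. \textbf{24} (1975), 767--772.

\bibitem{RS}
S.~Richter and C.~Sundberg, \emph{A formula for the local Dirichlet integral}, Michigan Math. J. \textbf{38} (1991), 355--379.

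\bibitem{Rudin}
W.~Rudin, \emph{Function theory in polydiscs}, W.~A. Benjamin, New York--Amsterdam, 1969.

\bibitem{Stein}
P.~Stein, \emph{On a theorem of M.~Riesz}, J. London Math. Soc. \textbf{8} (1933), 242--247.

\end{thebibliography}

\end{document}
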